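\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\def\E{\mathbb{E}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\re{\operatorname{Re}}

\begin{document}

\title{Higher order Fourier regularity as a finite spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Szegedy's $k$-th order Fourier regularity theorem writes a bounded function on a finite Abelian group as a sum of boundedly many higher order characters, a small error, and a term that is very small in the Gowers norm $U_{k+1}$. We give a short proof that stays inside the finite group. The characters come from top eigenvectors of explicit matrices. An identity involving two edges of the cube shows that a small perturbation of such a matrix has a spectral gap, and the power method then reveals the structure of its top eigenvector. The only result from higher order Fourier analysis that we quote is the Gowers--Cauchy--Schwarz inequality.
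\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be a finite Abelian group, and write $\Delta_tf(x)=f(x+t)\overline{f(x)}$ for $f:A\to\mathbb{C}$ and $t\in A$. The uniformity norms of Gowers \cite{Gow} are given by
$$\|f\|_{U_d}^{2^d}=\E_{x,t_1,\dots,t_d}\,\Delta_{t_1}\cdots\Delta_{t_d}f(x).$$
A bounded function with large $U_2$ norm correlates with a linear character. Szegedy \cite{Sz2} found a recursive generalization to $U_{k+1}$. The role of the characters is played by functions whose $(k+1)$-fold derivative on a cube is nearly determined by the position of the vertices in a partition of order $k-1$. His main finite result \cite[Theorem 9]{Sz2} is a strong regularity lemma for these characters, restated below as Theorem \ref{main}. It is deduced from a structure theory of ultra product groups. This suggests a question.

\begin{center}
{\bf Can the characters be constructed directly in the finite group?}
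\end{center}

We show that they can. The argument has four steps.

\bigskip

\noindent{\bf Two edges of the cube:}~As a function of the two entries on one edge, the Gowers inner product is given by a matrix whose diagonals are dual functions of lower order. By comparing two adjacent edges we show that these matrices cannot all act as scalars on a plane containing a function of large $U_{k+1}$ norm (Lemma \ref{twoedge}).

\bigskip

\noindent{\bf Spectral gap:}~Consequently, when the two largest eigenvalues are close, there is a perturbation which, taken with a random sign, raises the top eigenvalue on average. After $n$ steps the gain is linear in $n$, while the matrix has moved by only $O(\sqrt n)$. So a gap must appear (Lemma \ref{gap}).

\bigskip

\noindent{\bf Eigenvectors as characters:}~Once there is a gap, the normalized powers of the matrix converge quickly to $u(x)\overline{u(y)}$, where $u$ is the top eigenvector. The diagonals of this limit are the functions $\Delta_tu$, which therefore have order $k-1$. This gives an inverse theorem (Proposition \ref{inverse}).

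\bigskip

\noindent{\bf Regularity:}~Projection onto an increasing chain of convex sets closes the induction on $k$ and also yields the decomposition.

\subsection{The regularity theorem}

All groups are finite and Abelian. Averages, $L_p$ norms and the scalar product $(f,g)=\E f\overline g$ refer to the uniform probability measure. For $z=(x,t_1,\dots,t_d)\in A^{d+1}$ and $S\subseteq[d]$ put $\psi_S(z)=x+\sum_{i\in S}t_i$. The next two definitions are those of \cite[Section 5]{Sz2}.

\begin{definition}
Let $P$ be a partition of $A$. A function on $A^{k+2}$ is a {\bf $P$-step function} if its value at $z$ is determined by the list of cells containing the points $\psi_S(z)$, $S\subseteq[k+1]$. We call $\phi:A\to\mathbb{C}$ a {\bf $(P,\epsilon)$-character} of order $k$ if $\Delta_{t_1}\cdots\Delta_{t_{k+1}}\phi(x)$ is at $L_2$ distance less than $\epsilon$ from a $P$-step function.
\end{definition}

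\begin{definition}\label{complexity}
Let $\underline n=(n_1,\dots,n_{2k})$ and $\underline\epsilon=(\epsilon_1,\dots,\epsilon_{2k})$, and let $|f|\le1$. For $k=0$, $f$ has {\bf complexity} $c_1(k,\underline n,\underline\epsilon)$ if it is constant. For $k\ge1$ we require a decomposition
$$f=h+f_1+\dots+f_m,\qquad m\le n_{2k},\quad |f_i|\le1,\quad\|h\|_2<\epsilon_{2k},$$
and a partition $P$ with at most $n_{2k-1}$ cells\footnote{In \cite{Sz2} the number of cells is misprinted as $2k-1$. We use the indexing of the proof given there.} such that
\begin{enumerate}
\item every $f_i$ is a $(P,\epsilon_{2k-1})$-character of order $k$,
\item the indicator of every cell has complexity $c_1(k-1,(n_1,\dots,n_{2k-2}),(\epsilon_1,\dots,\epsilon_{2k-2}))$.
\end{enumerate}
\end{definition}

Given a system $F$ of functions $F_i:\mathbb{N}^i\to\mathbb{R}^+$ $(0\le i\le 2k-1)$, let $\underline\epsilon_F(\underline n)$ be the vector with entries
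$$\epsilon_j=F_{2k-j}(n_{j+1},\dots,n_{2k}).$$
In particular $\epsilon_{2k}$ is the number $F_0$.

\begin{theorem}[Fourier regularity, Szegedy]\label{main}
Let $k\ge1$, let $F$ be as above and let $G:\mathbb{N}^{2k}\to\mathbb{R}^+$. There is a number $s$ with the following property. For every finite Abelian group $A$ and every $f:A\to\mathbb{C}$ with $|f|\le1$, there are $\underline n\in[s]^{2k}$ and a decomposition $f=f'+g$ such that $f'$ has complexity $c_1(k,\underline n,\underline\epsilon_F(\underline n))$ and $\|g\|_{U_{k+1}}\le G(\underline n)$.
\end{theorem}

The assumption $|A|\ge s$ made in \cite{Sz2} will not be needed.

\subsection{Overview of earlier work}

The original proof rests on the main theorem of \cite{Sz1}, which splits the $L_2$ space of the $k$-th Fourier $\sigma$-algebra of an ultra product into rank one modules. That theorem uses hypergraph $\sigma$-algebras, relative separability and Mackey groups of cocycles. Szegedy later gave a more elementary account \cite{Sz3}, still on the ultra product. The nilspace regularity theorems \cite{Sz3,CS} and the recent proof of the Jamneshan--Tao conjecture \cite{CGS2} describe the structured part much more precisely, and they need the structure theory of nilspaces as well. The proof below uses no limit object, no characterization of the Fourier $\sigma$-algebras, no module decomposition and no nilspaces. It is enough to find one character at a time.

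The idea of finding characters as eigenvectors of a kernel with lower order diagonals is Szegedy's (\cite[Theorem 3]{Sz2}, see also \cite{Sz3}). The closest finite work is by Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS1}. They analyze the quadratic case and show that eigenvectors of well separated eigenvalues are close to quadratic characters. In \cite{Sz2} and \cite{CGS1} eigenvalues are separated by a generic choice, which is justified by a character decomposition obtained beforehand. Our contribution is to produce the gap with no such decomposition at hand (Lemmas \ref{twoedge} and \ref{gap}).

Several other ideas are borrowed. The use of two adjacent edges is modelled on the way Host and Kra \cite{HK} show that their extensions are Abelian, and on the mixed term lemma of \cite{Sz2}. The random walk resembles the martingale proof of dentability in Banach space theory. Lemma \ref{pure} is a finite form of \cite[Lemma 3.4]{Sz2}. Dual functions, polynomial approximation and random level sets are used as in \cite{GT,Tao}; see also \cite{HK2}. The sampling argument is due to Maurey, and the energy increment in Section \ref{secreg} is a variant of standard arguments \cite{Gow2,GT2}.

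\bigskip

\noindent{\bf Remark:}~The paper \cite{Sz2} also contains results about the ultra product itself, such as those on higher order dual groups. We neither use nor reprove them.

\section{Basics}

\subsection{Cubes and dual functions}

Let $\cC$ denote complex conjugation. The {\bf Gowers product} of a system $\{f_S\}_{S\subseteq[d]}$ is
$$[f_S]=\E_{z\in A^{d+1}}\prod_{S\subseteq[d]}\cC^{|S|}f_S(\psi_S(z)).$$
The Gowers--Cauchy--Schwarz inequality (\cite{Gow}, \cite[Section 11.1]{TV}) states that
\begin{equation}\label{gcs}
|[f_S]|\le\prod_{S\subseteq[d]}\|f_S\|_{U_d}.
\end{equation}
Let $\cD_d$ consist, on each group, of the convex combinations of the {\bf dual functions}
$$x\mapsto\E_{t_1,\dots,t_d}\prod_{\emptyset\ne S\subseteq[d]}b_S\Bigl(x+\sum_{i\in S}t_i\Bigr),\qquad|b_S|\le1.$$
The members of $\cD_d$ are bounded by $1$, and those of $\cD_1$ are constant. The set $\cD_d$ is closed under shifts, conjugation and multiplication by scalars of modulus at most $1$. Since $\|b\|_{U_d}\le\|b\|_\infty$, inequality (\ref{gcs}) gives
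\begin{equation}\label{dual}
|(g,D)|\le\|g\|_{U_d}\qquad(D\in\cD_d).
\end{equation}

When $k$ is fixed we write $N=2^{k+1}$ and
$$f^\square(z)=\prod_{S\subseteq[k+1]}\cC^{|S|}f(\psi_S(z)),\qquad z\in A^{k+2}.$$
This is $\Delta_{t_1}\cdots\Delta_{t_{k+1}}f(x)$ or its conjugate, according to the parity of $k$, so it may be used in the definition of a character. We have $(fg)^\square=f^\square g^\square$ and $\E f^\square=\|f\|_{U_{k+1}}^N$.

\subsection{Families of order $k$}

To avoid carrying $4k$ parameters, we work with sets of functions for which the parameters can be chosen uniformly. A {\bf family} is a uniformly bounded set of functions, which may live on different groups. Sums, products and convex hulls are formed on each group separately.

\begin{definition}\label{order}
A family has {\bf order $0$} if its members are constant. For $k\ge1$ we define recursively:
\begin{enumerate}
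\item A set of partitions has {\bf order $k-1$} if the number of cells is bounded and the indicators of the cells form a family of order $k-1$.
\item A family $\Phi$ is a {\bf $k$-character family} if for every $\epsilon>0$ there is a set $\Pi$ of partitions of order $k-1$ such that each $\phi\in\Phi$ is a $(P,\epsilon)$-character of order $k$ for some $P\in\Pi$.
\item A family $\cX$ has {\bf order $k$} if for every $\epsilon>0$ there are $m\in\mathbb{N}$ and a $k$-character family $\Phi$ such that each $f\in\cX$ is at $L_2$ distance less than $\epsilon$ from a sum of at most $m$ members of $\Phi$.
\end{enumerate}
\end{definition}

These properties pass to subsets. The rest of this section records further closure properties.

\begin{lemma}\label{algebra}
The constant $1$ functions form a family of order $k$. If $\cX$ and $\cY$ have order $k$, then so do $\cX\cup\cY$, $\cX+\cY$, $\cX\cY$, and the families of conjugates, shifts and bounded scalar multiples of members of $\cX$. In particular, for fixed $m$, the common refinements of at most $m$ members of a set of partitions of order $k$ form a set of order $k$.
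\end{lemma}

\begin{proof}
The last sentence follows from the others, since the indicator of an intersection is a product. The case $k=0$ is clear. Assume the lemma for $k-1$.

The trivial partition shows that the constant $1$ functions form a $k$-character family. Such families are closed under finite unions, conjugation, bounded scalar multiples and shifts (shift the partition too). They are also closed under products. Indeed, let $\phi$ and $\phi'$ be a $(P,\epsilon)$-character and a $(P',\epsilon)$-character, both bounded by $R$. The best step function approximations $q,q'$ to $\phi^\square,(\phi')^\square$ are obtained by averaging, so they are bounded by $R^N$. Hence $\|(\phi\phi')^\square-qq'\|_2\le2R^N\epsilon$, and $qq'$ is a step function for the common refinement of $P$ and $P'$.

The claims for order $k$ follow by approximating with sums of characters. For a product $fg$, approximate $f$ by such a sum $f_0$ and write $fg-f_0g_0=(f-f_0)g+f_0(g-g_0)$. Then choose the precision of $g_0$ in terms of the uniform bound on $f_0$.
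\end{proof}

We will use the following sampling fact. If $X$ is a random function with finitely many values and $\|X\|_2\le R$, then for every $r$ there are values $X_1,\dots,X_r$ of $X$ with
\begin{equation}\label{sample}
\Bigl\|\E X-\frac1r\sum_{i=1}^rX_i\Bigr\|_2\le\frac R{\sqrt r}.
\end{equation}
Indeed, for independent samples the mean square of the left side is at most $R^2/r$.

\begin{lemma}\label{closure}
\leavevmode
\begin{enumerate}
\item[(a)] A family has order $k$ if, for every $\epsilon>0$, it lies within $L_2$ distance $\epsilon$ of some family of order $k$.
\item[(b)] If $\cX$ has order $k$, then so does its closed convex hull.
\item[(c)] If $\cX$ has order $k$ and $\pi:\mathbb{C}\to\mathbb{C}$ is continuous, then $\{\pi\circ f:f\in\cX\}$ has order $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the triangle inequality. By Lemma \ref{algebra}, the averages of $r$ members of $\cX$ form a family of order $k$ for each $r$. So (b) follows from (\ref{sample}) and (a). For (c), approximate $\pi$ uniformly on a large disc by a polynomial in $w$ and $\overline w$, and use Lemma \ref{algebra} and (a).
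\end{proof}

\begin{lemma}[Level sets]\label{level}
Let $\cX$ have order $k$ and let $\eta>0$. There is a set $\Pi$ of partitions of order $k$ such that each $f\in\cX$ varies by at most $4\eta$ on every cell of some $P\in\Pi$.
\end{lemma}

\begin{proof}
By taking real and imaginary parts, it suffices to obtain the bound $2\eta$ for functions with values in $[-R,R]$. Let $I=[j\eta,(j+1)\eta]$, $j\in\mathbb{Z}$, be an interval meeting $[-R,R]$. For every real $y$, the mean of $|y-\theta|^{-1/2}$ over $\theta\in I$ is at most $3\eta^{-1/2}$. So for each $f$ and $I$ we can choose $\theta\in I$ with $\E_x|f(x)-\theta|^{-1/2}\le3\eta^{-1/2}$.

For every $\rho>0$ the set $\{|f-\theta|\le\rho\}$ then has measure at most $3\sqrt{\rho/\eta}$. Outside this set, $1_{\{f>\theta\}}$ equals $\min(1,\max(0,(f-\theta)/\rho))$. By Lemma \ref{closure}(c) and (a), the chosen indicators $1_{\{f>\theta\}}$ form a family of order $k$. Let $P$ be the partition generated by the boundedly many sets $\{f>\theta\}$ chosen for $f$. These partitions form a set of order $k$ by Lemma \ref{algebra}. Two values of $f$ more than $2\eta$ apart are separated by one of the thresholds.
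\end{proof}

\section{Characters as eigenvectors}

Fix $k\ge1$. In this section Gowers products are indexed by the subsets of $[k+1]$.

\subsection{Edges of the cube}

A matrix $M:A\times A\to\mathbb{C}$ acts by $Mf(x)=\E_yM(x,y)f(y)$. Products and eigenvalues refer to this action. The operator norm of $M$ is at most $\|M\|_2\le\|M\|_\infty$. The {\bf diagonals} of $M$ are the functions $M^{(t)}(x)=M(x+t,x)$. They satisfy
\begin{equation}\label{diag}
(M^*)^{(t)}(x)=\overline{M^{(-t)}(x+t)},\qquad(LM)^{(t)}(x)=\E_s\,L^{(t-s)}(x+s)M^{(s)}(x).
\end{equation}
Let $\cM$ be the set of matrices whose diagonals all lie in $\cD_k$, and let $\cH$ be the set of its self adjoint members. The set $\cM$ is convex, and it is closed under adjoints and under multiplication by scalars of modulus at most $1$. So every $M\in\cM$ has the form $H_1+iH_2$ with $H_1,H_2\in\cH$.

\begin{lemma}\label{edge}
Let $j\in[k+1]$, and fix functions $f_S$ with $|f_S|\le1$ for all $S\ne\emptyset,\{j\}$. There is $M\in\cM$ such that $[f_S]=(Mf_\emptyset,f_{\{j\}})$ for all $f_\emptyset$ and $f_{\{j\}}$. If the fixed functions are all equal, then $M$ is positive semidefinite.
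\end{lemma}

\begin{proof}
Write $t_S=\sum_{i\in S}t_i$ and substitute $y=x+t_j$. This gives the identity with
$$M(y,x)=\E_{(t_i)_{i\ne j}}\prod_{\emptyset\ne S\subseteq[k+1]\setminus\{j\}}\cC^{|S|}\Bigl(f_S(x+t_S)\overline{f_{S\cup\{j\}}(y+t_S)}\Bigr).$$
Setting $y=x+t$ shows that each diagonal is a dual function in $\cD_k$. If the fixed functions are equal, $M$ is an average of matrices of the form $\overline{w(y)}w(x)$.
\end{proof}

We denote by $K(f)\in\cH$ the matrix obtained when $j=1$ and all the fixed functions equal $f$. The next lemma is the key to the proof.

\begin{lemma}[Two edge lemma]\label{twoedge}
Let $u,v$ be orthonormal functions with $|u|,|v|\le B$. There are $H\in\cH$ and unit vectors $w_+,w_-$ in the span of $u$ and $v$ such that
$$(Hw_+,w_+)-(Hw_-,w_-)\ge\tfrac12B^{2-N}\|u\|_{U_{k+1}}^N.$$
\end{lemma}

\begin{proof}
Put $H_0=K(u/B)$. Consider the Gowers product with $v$ at $\emptyset$ and $\{1\}$, and $u$ at all other vertices. Along the edge $\emptyset,\{1\}$, Lemma \ref{edge} evaluates it as $B^{N-2}(H_0v,v)$. Along the edge $\emptyset,\{2\}$, it evaluates it as $B^{N-2}(Mv,u)$ for some $M=H_1+iH_2\in\cM$. Thus $(H_0v,v)=(Mv,u)$, and so
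\begin{equation}\label{key}
B^{2-N}\|u\|_{U_{k+1}}^N=(H_0u,u)=\bigl((H_0u,u)-(H_0v,v)\bigr)+(H_1v,u)+i(H_2v,u).
\end{equation}
For self adjoint $H$, the two eigenvalues of its compression to the span of $u$ and $v$ differ by
$$\sigma(H)=\Bigl(\bigl((Hu,u)-(Hv,v)\bigr)^2+4|(Hv,u)|^2\Bigr)^{1/2}.$$
The right side of (\ref{key}) has modulus at most $\sigma(H_0)+\frac12\sigma(H_1)+\frac12\sigma(H_2)$. Choose $H\in\{H_0,H_1,H_2\}$ with $\sigma(H)$ largest, and take for $w_\pm$ the eigenvectors of its compression.
\end{proof}

\subsection{Creating a spectral gap}

We write $\lambda(K)$ for the largest eigenvalue of a self adjoint matrix $K$. Eigenvalues are listed with multiplicity.

\begin{lemma}[Spectral gap]\label{gap}
For $0<\delta\le1$ there is $\gamma=\gamma(k,\delta)\in(0,1)$ such that the following holds with $B=4/\delta$. If $|f|\le1$ and $\|f\|_{U_{k+1}}^N\ge\delta$, then there are $K\in2\cH$ and a unit eigenvector $u$ for $\lambda(K)$ such that
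\begin{enumerate}
\item[(a)] $\lambda(K)\ge3\delta/4$, $\ |u|\le B$ and $\ \|u\|_{U_{k+1}}^2\ge(K(f)u,u)\ge\delta/2$,
\item[(b)] all other eigenvalues of $K$ have modulus at most $\lambda(K)-\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set
$$c=B^{-2N},\qquad n=\lfloor16/c^2\rfloor+1,\qquad\tau=\frac\delta{4n},\qquad\gamma=\frac{\tau c}4.$$
Call $K$ {\it admissible} if $K-K(f)$ is $\tau$ times a sum of at most $n$ members of $\cH$. Then $K\in2\cH$, and $K-K(f)$ has operator norm at most $\delta/4$. The matrix $K(f)$ is positive semidefinite and $(K(f)f,f)\ge\delta$. Hence $\lambda(K)\ge3\delta/4$, and no eigenvalue of $K$ is below $-\delta/4$. Since $\|K\|_\infty\le2$, a unit eigenvector with eigenvalue at least $\delta/2$ is bounded by $B$. For a top unit eigenvector $u$, inequality (\ref{gcs}) gives
$$\|u\|_{U_{k+1}}^2\ge(K(f)u,u)\ge\lambda(K)-\delta/4\ge\delta/2.$$
So every admissible matrix satisfies (a).

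Suppose that none satisfies (b), and let $K$ be admissible. As $\gamma\le\delta/4$, negative eigenvalues cannot violate (b). So $K$ has a unit eigenvector $v\perp u$ with eigenvalue greater than $\lambda(K)-\gamma\ge\delta/2$. In particular $|v|\le B$. Lemma \ref{twoedge} gives $H\in\cH$ and unit vectors $w_\pm$ in the span of $u,v$ with
$$(Hw_+,w_+)-(Hw_-,w_-)\ge\tfrac12B^{2-N}(\delta/2)^{N/2}\ge c.$$
Both vectors satisfy $(Kw_\pm,w_\pm)\ge\lambda(K)-\gamma$. Testing $K\pm\tau H$ on $w_\pm$ we get
\begin{equation}\label{drift}
\frac{\lambda(K+\tau H)+\lambda(K-\tau H)}2\ge\lambda(K)-\gamma+\frac{\tau c}2=\lambda(K)+\frac{\tau c}4.
\end{equation}

Start from $K_0=K(f)$. For $j<n$ let $K_{j+1}=K_j\pm\tau H$, where $H$ is chosen for $K_j$ as above and the sign is a new fair coin toss. All these matrices are admissible. By (\ref{drift}) we have $\E\lambda(K_n)\ge\lambda(K_0)+n\tau c/4$. By the parallelogram law we have $\E\|K_n-K_0\|_2^2\le n\tau^2$. Therefore
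$$n\tau c/4\le\E\lambda(K_n)-\lambda(K_0)\le\E\|K_n-K_0\|_2\le\tau\sqrt n,$$
which contradicts $n>16/c^2$.
\end{proof}

\subsection{The inverse theorem}

First we show how to recognize a character from its first derivatives.

\begin{lemma}\label{pure}
Let $\cX$ have order $k-1$ and let $\alpha>0$. Consider all products $\phi=bu$ such that $b\in\cX$, $\|u\|_{U_{k+1}}\ge\alpha$, and $\Delta_tu\in\cX$ for every $t$. They form a $k$-character family.
\end{lemma}

\begin{proof}
Let $R\ge1$ be a bound for $\cX$. Since $|u|^2=\Delta_0u\le R$, the functions $\phi$ are uniformly bounded. For $w\in A^{k+2}$ put
$$X_w(z)=\|u\|_{U_{k+1}}^{-N}\,\phi^\square(z)\,\overline{u^\square(z+w)}.$$
Then $\E_wX_w=\phi^\square$. Since each $\psi_S$ is a homomorphism,
$$X_w(z)=\|u\|_{U_{k+1}}^{-N}\prod_{S\subseteq[k+1]}b_{S,w}(\psi_S(z)),\qquad b_{S,w}=\cC^{|S|}\bigl(b\,\overline{\Delta_{\psi_S(w)}u}\bigr).$$
The functions $b_{S,w}$ lie in a fixed family of order $k-1$ by Lemma \ref{algebra}, and $|X_w|\le\alpha^{-N}R^{2N}$.

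Let $\epsilon>0$. By (\ref{sample}), $\phi^\square$ is within $\epsilon/2$ in $L_2$ of an average of functions $X_{w_1},\dots,X_{w_r}$, where $r$ depends only on $k,\alpha,R,\epsilon$. Apply Lemma \ref{level} with a parameter $\eta$ to the $rN$ functions $b_{S,w_i}$, and let $P$ be the common refinement of the resulting partitions. As $\phi$ varies, $P$ ranges over a set of order $k-1$. On each cell of $P$, replace each $b_{S,w_i}$ by one of its values there. This turns the average into a $P$-step function and changes it by at most $4\eta N\alpha^{-N}R^{2N}$. For small $\eta$ this is less than $\epsilon/2$.
\end{proof}

\begin{proposition}[Inverse theorem]\label{inverse}
Assume that $\cD_k$ has order $k-1$. For every $0<\delta\le1$ there is a $k$-character family $\Phi_\delta$, bounded by $1$, with the following property. If $|f|\le1$ and $\|f\|_{U_{k+1}}^N\ge\delta$, then $|(f,\phi)|\ge\delta^3/32$ for some $\phi\in\Phi_\delta$.
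\end{proposition}

\begin{proof}
For each such $f$, on each group, choose $K$ and $u$ by Lemma \ref{gap}. Write
$$K(x,y)=\sum_j\lambda_ju_j(x)\overline{u_j(y)}$$
with the $u_j$ orthonormal, $u_1=u$ and $\lambda_1=\lambda(K)\le2$. For $j\ge2$ we have $|\lambda_j|/\lambda_1\le1-\gamma/2$. Also $\sum_j\lambda_j^2|u_j(x)|^2=\E_y|K(x,y)|^2\le4$ for every $x$. So for $m\ge2$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{power}
\begin{aligned}
\bigl|(K/\lambda_1)^m(x,y)-u(x)\overline{u(y)}\bigr|
&\le(1-\gamma/2)^{m-2}\lambda_1^{-2}\sum_{j\ge2}\lambda_j^2|u_j(x)||u_j(y)|\\
&\le(1-\gamma/2)^{m-2}B^2.
\end{aligned}
\end{equation}
The diagonals of $K$ lie in $2\cD_k$, and $\lambda_1^{-1}\le B$. Fix $m$ and let $A$ and $f$ vary. By (\ref{diag}), Lemma \ref{algebra} and Lemma \ref{closure}(b), the diagonals of the matrices $(K/\lambda_1)^m$ form a family of order $k-1$. The diagonals of $u(x)\overline{u(y)}$ are the functions $\Delta_tu$. By (\ref{power}) and Lemma \ref{closure}(a), these too form a family of order $k-1$.

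Let $\cX$ consist of $\cD_k$ and all shifts of these functions $\Delta_tu$. Apply Lemma \ref{pure} to $\cX$ with $\alpha=\sqrt{\delta/2}$, and let $\Phi_\delta$ consist of those members of the resulting family that are bounded by $1$.

It remains to find the correlation. The number $(K(f)u,u)\ge\delta/2$ is the Gowers product with $u$ at $\emptyset$ and $\{1\}$, and $f$ elsewhere. Along the edge $\emptyset,\{2\}$, Lemma \ref{edge} evaluates it as $B(Mu,f)$ with $M\in\cM$. Now $Mu(x)=\E_tM(x,x+t)u(x+t)$. Hence for some $t$ the function
$$\phi(x)=B^{-1}M(x,x+t)\,u(x+t)$$
satisfies $|(f,\phi)|\ge\delta/(2B^2)=\delta^3/32$. It is bounded by $1$, and it is a member of $\cD_k$ times a shift of $u$. Thus $\phi\in\Phi_\delta$.
\end{proof}

\section{Fourier regularity}\label{secreg}

\subsection{A chain of convex families}

Assume for the moment that $\cD_k$ has order $k-1$. Let $\pi(w)=w/\max(1,|w|)$ be the projection of $\mathbb{C}$ onto the unit disc. Put $\cX_0=\{0\}$ on each group, and let $\cX_{j+1}$ be the closed convex hull of
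$$\cX_j\ \cup\ \bigl\{\pi\circ(g+a\phi)\ :\ g\in\cX_j,\ |a|\le1,\ \phi\in\Phi_{1/r},\ r\in\{1,\dots,j\}\bigr\}.$$
Each $\cX_j$ is bounded by $1$, and it has order $k$ by Lemmas \ref{algebra} and \ref{closure}.

Given $f:A\to\mathbb{C}$ with $|f|\le1$, let $g_j$ be the member of $\cX_j$ on $A$ that is nearest to $f$ in $L_2$. Put $e_j=\|f-g_j\|_2^2$, so that $1\ge e_0\ge e_1\ge\dots\ge0$. Convexity gives
\begin{equation}\label{obtuse}
\re(f-g_j,g-g_j)\le0\qquad(g\in\cX_j).
\end{equation}
Taking $g=g_i$ and expanding $\|f-g_i\|_2^2$ we obtain
\begin{equation}\label{pyth}
\|g_j-g_i\|_2^2\le e_i-e_j\qquad(i\le j).
\end{equation}

\begin{lemma}\label{energy}
For all $i\ge0$ and $\eta>0$ there is a number $J(i,\eta)$, independent of $A$ and $f$, such that $\|f-g_j\|_{U_{k+1}}\le\eta$ for some $j$ with $i\le j\le J(i,\eta)$.
\end{lemma}

\begin{proof}
Choose an integer $r>i$ with $1/r\le(\eta/2)^N$. Suppose that $j\ge r$ and $\|f-g_j\|_{U_{k+1}}>\eta$. Proposition \ref{inverse}, applied to $(f-g_j)/2$, gives $\phi\in\Phi_{1/r}$ such that $a=(f-g_j,\phi)$ satisfies $|a|\ge1/(16r^3)$. Also $|a|\le\sqrt{e_j}\le1$. Since $\pi$ is $1$-Lipschitz and fixes the values of $f$,
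$$e_{j+1}\le\|f-\pi\circ(g_j+a\phi)\|_2^2\le\|f-g_j-a\phi\|_2^2\le e_j-|a|^2.$$
This can happen for at most $256r^6$ values of $j$. So we can take $J(i,\eta)=r+256r^6$.
\end{proof}

We can now remove the assumption on $\cD_k$.

\begin{corollary}\label{induction}
For every $k\ge1$ the family $\cD_k$ has order $k-1$.
\end{corollary}

\begin{proof}
The members of $\cD_1$ are constant. Assume the statement for $k$, so that the chain above is available. Let $f\in\cD_{k+1}$ and $\eta>0$, and take $j\le J(0,\eta)$ from Lemma \ref{energy}. Using (\ref{obtuse}) with $g=0$, and then (\ref{dual}), we get
$$\|f-g_j\|_2^2\le\re(f-g_j,f)\le\|f-g_j\|_{U_{k+1}}\le\eta.$$
Thus $\cD_{k+1}$ lies within $\sqrt\eta$ of $\cX_{J(0,\eta)}$. By Lemma \ref{closure}(a) it has order $k$.
\end{proof}

\subsection{Proof of the regularity theorem}

The next lemma converts Definition \ref{order} back into the parameters of Definition \ref{complexity}.

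\begin{lemma}\label{unwind}
Let $\cX$ have order $k\ge1$ and let $F$ be as in Theorem \ref{main}. There is $\underline n\in\mathbb{N}^{2k}$ such that every function that is bounded by $1$, and lies within $L_2$ distance $F_0/2$ of a member of $\cX$, has complexity $c_1(k,\underline n,\underline\epsilon_F(\underline n))$.
\end{lemma}

\begin{proof}
Choose $m$ and $\Phi$ for $\cX$ as in Definition \ref{order}, with precision $F_0/2$. If an integer $R$ bounds $\Phi$, replace each summand $\phi$ by $R$ copies of $\phi/R$, and $m$ by $Rm$. So we may assume that $\Phi$ is bounded by $1$. Put $n_{2k}=m$. Each function in question is at distance less than $F_0$ from a sum of at most $n_{2k}$ members of $\Phi$.

Next choose a set of partitions for $\Phi$ with precision $F_1(n_{2k})$. Let $\Pi$ be the set of common refinements of at most $n_{2k}$ of these partitions. It has order $k-1$, and the terms of each sum are $(P,F_1(n_{2k}))$-characters for a single $P\in\Pi$. Let $n_{2k-1}$ bound the number of cells of the members of $\Pi$.

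If $k=1$, the indicators of the cells are constant and we are done. Otherwise we obtain $n_1,\dots,n_{2k-2}$ by applying the lemma inductively to the family of these indicators, with the functions $F'_i(\,\cdot\,)=F_{i+2}(\,\cdot\,,n_{2k-1},n_{2k})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{induction} the chain $\cX_0\subseteq\cX_1\subseteq\cdots$ is defined. Let $\underline n^{(i)}$ be the vector that Lemma \ref{unwind} assigns to $\cX_i$. Put
$$L=\lceil4/F_0^2\rceil,\qquad i_0=0,\qquad i_{l+1}=J\bigl(i_l,G(\underline n^{(i_l)})\bigr).$$
Let $s$ be the largest entry of the vectors $\underline n^{(i_l)}$ with $l<L$. It depends only on $k$, $F$ and $G$.

Now let $f:A\to\mathbb{C}$ satisfy $|f|\le1$. Since the numbers $e_j$ decrease within $[0,1]$, there is $l<L$ with $e_{i_l}-e_{i_{l+1}}\le F_0^2/4$. Put $\underline n=\underline n^{(i_l)}$. Lemma \ref{energy} gives $j$ with $i_l\le j\le i_{l+1}$ and
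$$\|f-g_j\|_{U_{k+1}}\le G(\underline n).$$
By (\ref{pyth}), $g_j$ is within $F_0/2$ of $g_{i_l}\in\cX_{i_l}$. As $|g_j|\le1$, Lemma \ref{unwind} shows that $g_j$ has complexity $c_1(k,\underline n,\underline\epsilon_F(\underline n))$. The required decomposition is $f'=g_j$, $g=f-g_j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGS1} P. Candela, D. Gonz\'alez-S\'anchez, B. Szegedy, {\it Spectral algorithms in higher-order Fourier analysis}, arXiv:2501.12287.

\bibitem{CGS2} P. Candela, D. Gonz\'alez-S\'anchez, B. Szegedy, {\it A proof of the Jamneshan--Tao conjecture by embedding nilspaces in nilmanifolds}, arXiv:2611.17567.

\bibitem{CS} P. Candela, B. Szegedy, {\it Regularity and inverse theorems for uniformity norms on compact abelian groups and nilmanifolds}, arXiv:1902.01098.

\bibitem{Gow} W. T. Gowers, {\it A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. 11 (2001), 465--588.

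\bibitem{Gow2} W. T. Gowers, {\it Decompositions, approximate structure, transference, and the Hahn--Banach theorem}, Bull. London Math. Soc. 42 (2010), 573--606.

\bibitem{GT} B. Green, T. Tao, {\it The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. 167 (2008), 481--547.

\bibitem{GT2} B. Green, T. Tao, {\it An arithmetic regularity lemma, an associated counting lemma, and applications}, in: An Irregular Mind, Bolyai Soc. Math. Stud. 21 (2010), 261--334.

\bibitem{HK} B. Host, B. Kra, {\it Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005), 397--488.

\bibitem{HK2} B. Host, B. Kra, {\it A point of view on Gowers uniformity norms}, New York J. Math. 18 (2012), 213--248.

\bibitem{Sz1} B. Szegedy, {\it Higher order Fourier analysis as an algebraic theory I}, arXiv:0903.0897.

\bibitem{Sz2} B. Szegedy, {\it Higher order Fourier analysis as an algebraic theory II}, arXiv:0911.1157.

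\bibitem{Sz3} B. Szegedy, {\it On higher order Fourier analysis}, arXiv:1203.2260.

\bibitem{Tao} T. Tao, {\it A quantitative ergodic theory proof of Szemer\'edi's theorem}, Electron. J. Combin. 13 (2006), R99.

\bibitem{TV} T. Tao, V. Vu, {\it Additive Combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
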